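\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\uni}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Transforming the Factors: A Short Proof that Weighted Fourier Factorizations are Optimal for Marginal and Product Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lebeda, Nikolov, and Tang [PODS 2026] proved that adding suitably scaled Gaussian noise to Fourier coefficients is an exactly optimal factorization mechanism for marginal and product queries, both for weighted mean squared error and for maximum variance. We give a short, self-contained proof of this theorem. We take the Fourier transform of the two factors of an arbitrary competing factorization, after which the lower bound follows from Cauchy--Schwarz and Parseval's identity. No singular values, matrix norm duality, or symmetrization are needed.

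The same inequality gives their lower bound for extended marginals by summing a geometric series. Its proof also shows that, for product queries, every factorization is matched or beaten on the mean variance of all tables at once by a single Fourier factorization.
\end{abstract}

\section{Introduction}

A marginal is a table that counts the people in a dataset by the values of a few attributes. A statistical agency might publish one table by age and district, and another by district and occupation. To make such a release differentially private~\cite{DMNS06}, the agency can add Gaussian noise to the counts. The tables overlap: in our example both determine the population of each district. Correlated noise can exploit this overlap, and one would like to know the best correlations to use.

Barak et al.~\cite{BCDKMT07} proposed adding the noise to Fourier coefficients. Yaroslavtsev et al.~\cite{YCPS13} and Fawaz, Muthukrishnan, and Nikolov~\cite{FMN13} let its scale vary between coefficients. Li and Miklau~\cite{LM13} proved a singular value lower bound on the total squared error of matrix mechanisms, and showed that it is tight for marginals. Xiao, He, Zhang, and Kifer~\cite{XHZK23} gave an efficient mechanism that is optimal for marginals under a class of convex losses. Lebeda, Nikolov, and Tang~\cite{LNT26} then showed that an explicit Fourier mechanism is optimal for marginals and for the larger class of product queries. Their theorem is the subject of this paper. More recently, He et al.~\cite{He26} gave a mechanism that optimizes low-dimensional subworkloads separately, and whose weighted squared error is never larger than that of the mechanisms in~\cite{XHZK23,LNT26}.

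\subsection{Problem Setup}

Attribute $j\in[d]$ takes values in $\uni_j:=\{0,\dots,m_j-1\}$, with addition modulo $m_j$. For $S\subseteq[d]$ let $\uni_S:=\prod_{j\in S}\uni_j$, let $\uni:=\uni_{[d]}$, and let $x_S$ be the restriction of $x\in\uni$ to $S$. Fix a nonempty family $\cS$ of subsets of $[d]$, and write $\cS_\downarrow$ for the family of all subsets of its members. Sums over $S$ always range over $\cS$.

A \emph{workload} has one \emph{table} for each $S\in\cS$, consisting of functions $q_{S,t}:\uni\to\R$ for $t\in\uni_S$. The answer to $q_{S,t}$ is its sum over the data points. The workload matrix is $W_{(S,t),x}:=q_{S,t}(x)$. \emph{Marginal queries} and \emph{product queries} are, respectively,
\[
q_{S,t}(x)=\one\{x_S=t\}
\qquad\text{and}\qquad
q_{S,t}(x)=\prod_{j\in S}\phi_j(t_j-x_j),
\]
where the functions $\phi_j:\uni_j\to\R$ are arbitrary. In both cases the workload is \emph{invariant}, meaning that $q_{S,t}(x)$ depends only on $S$ and $t-x_S$.

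For weights $p:\cS\to\R_{\ge0}$, let $P$ be the diagonal matrix with entry $p(S)/|\uni_S|$ in position $(S,t)$. Let $\Delta$ be the set of weights that sum to $1$. The least weighted root mean squared error and the least maximum standard deviation of a factorization mechanism are measured by the norms $\gamma_F(P^{1/2}W)$ and $\gamma_2(W)$, defined in Section~\ref{sec:fact}. The problem is to evaluate these norms and to find factorizations that attain them.

\subsection{Our Contributions, and Earlier Proofs}

\paragraph{Marginal and product queries.}
The main result of~\cite{LNT26} is their Theorem~5.8.\footnote{Statement numbers for \cite{LNT26} refer to the arXiv version of December 2025.} It says that, for marginals,
\begin{equation}\label{eq:marginals}
\gamma_F(P^{1/2}W)=\sum_{B\in\cS_\downarrow}\Bigl(\prod_{j\in B}(m_j-1)\Bigr)\sqrt{\sum_{S\supseteq B}\frac{p(S)}{|\uni_S|^2}},
\end{equation}
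that $\gamma_2(W)$ is the maximum of this expression over $p\in\Delta$, and that their weighted Fourier factorization attains both norms. Their Theorem~5.14 extends this to product queries. Theorem~\ref{thm:main} below contains both results, and applies to every invariant workload. The mechanism and the formulas are due to Lebeda et al. Our contribution is the proof, which consists of three lemmas of a few lines each.

\paragraph{Extensions.}
Our lower bound does not assume invariance. It therefore applies directly to extended marginals, which have threshold predicates on numerical attributes, and recovers the bound of~\cite{LNT26} for them (Theorem~\ref{thm:extended}). The same argument shows that Fourier factorizations suffice for many other error measures (Theorem~\ref{thm:dominate}).

\paragraph{Comparison with earlier proofs.}
We know of two earlier routes to exact optimality. Xiao et al.~\cite{XHZK23} analyze the symmetries of an optimal mechanism, and treat marginals only. Li and Miklau~\cite{LM13} and Lebeda et al.~\cite{LNT26} bound the error by a sum of singular values. The proof in~\cite{LNT26} is the simplest we know for the full theorem, and ours shortens it in three places.
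\begin{itemize}
\item Lower bound: Their proof develops trace norm duality and a matrix Cauchy--Schwarz inequality with its equality case (Lemmas~A.1 and~A.2). From these it derives two optimality criteria (Lemmas~5.2 and~5.3), which it verifies by computing two Gram matrices (Lemmas~5.6 and~5.13). Lemma~\ref{lem:lower} replaces all of these steps. One could skip the criteria by computing the singular values directly, but would still need the trace norm inequality and a diagonalization. We need neither.
\item Maximum variance: Their Lemma~3.10 uses one perturbation of the weights to establish differentiability, and another to compare partial derivatives. In Lemma~\ref{lem:max}, one inequality shows both that every table can be reconstructed and that its variance is small enough.
\item Extended marginals: Their Theorem~5.15 has a separate proof, which builds a test matrix, bounds its operator norm, and evaluates a trace. Here it is a special case of Lemma~\ref{lem:lower}.
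\end{itemize}

\paragraph{Ideas taken from earlier work.}
For a single table, the theorem reduces to the known fact that the $\gamma_2$ norm of the matrix $g(t-x)$ is the $\ell_1$ norm of $\widehat g$; see~\cite{BF84,HHH23}. Behind that fact is the classical estimate of the Fourier $\ell_1$ norm of a convolution by Cauchy--Schwarz and Parseval~\cite[Section~1.6]{Rudin62}. Lemma~\ref{lem:lower} adapts this estimate to several weighted tables that share one vector-valued factor. Lemma~\ref{lem:weighted} is the variance calculation of~\cite{LNT26}. Lemma~\ref{lem:max} condenses their first order argument by adding weight to a single table, a device familiar from optimal experimental design~\cite{KW60}.

\subsection{Technical Intuition}

Consider the $d$ one-way marginals on $\{0,1\}^d$. A factorization mechanism encodes each point $x$ as a vector $r(x)$ of norm at most $1$, and releases the sum of the encodings plus standard Gaussian noise. It answers a query by taking the inner product with a vector $\ell_j(t)$, so the variance is $\|\ell_j(t)\|^2$. Unbiasedness means that
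\[
\ip{\ell_j(t),r(x)}=\one\{x_j=t\}=\tfrac12+\tfrac12(-1)^{t+x_j}.
\]
The encoding is arbitrary, but it still has Fourier coefficients $r_0:=\E_x r(x)$ and $r_j:=\E_x(-1)^{x_j}r(x)$. Their squared norms $e_0,\dots,e_d$ sum to at most $1$, by Parseval. Put $\ell_j^\pm:=\frac12(\ell_j(0)\pm\ell_j(1))$. Then $\ip{\ell_j^+,r_0}=\ip{\ell_j^-,r_j}=\frac12$, so the mean variance in table $j$ is
\[
\|\ell_j^+\|^2+\|\ell_j^-\|^2\ge\frac1{4e_0}+\frac1{4e_j}.
\]
The right side is the variance of the mechanism that spends a share $e_0$ of the privacy budget on the dataset size and a share $e_j$ on the $j$-th parity. Thus any competitor supplies a budget for a Fourier mechanism that does at least as well. Optimizing the budget gives mean variance $(1+\sqrt d)^2/4$, which is that of Lebeda's mechanism~\cite{Lebeda25}. The general proof replaces parities by characters.

\subsection*{Organization}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the whole proof of the main theorem. Section~\ref{sec:ext} gives the two extensions.

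\section{Preliminaries}\label{sec:prelim}

\subsection{Factorization Mechanisms}\label{sec:fact}

We use the inner product $\ip{u,v}=\sum_iu_i\overline{v_i}$ and its norm $\|\cdot\|$. For a matrix $M$, the largest column norm is $\|M\|_{1\to2}$, the largest row norm is $\|M\|_{2\to\infty}$, and the Frobenius norm is $\|M\|_F$. For real $M$, define
\[
\gamma_F(M):=\inf_{XY=M}\|X\|_F\|Y\|_{1\to2},
\qquad
\gamma_2(M):=\inf_{XY=M}\|X\|_{2\to\infty}\|Y\|_{1\to2},
\]
where $X$ and $Y$ are real. As noted in~\cite{HU25,LNT26}, complex factors give valid upper bounds too. Indeed, if $XY=M$, then the real matrices $(\operatorname{Re}X\ \ \operatorname{Im}X)$ and $\binom{\operatorname{Re}Y}{-\operatorname{Im}Y}$ have product $M$, the row norms of $X$, and the column norms of $Y$.

For $p\in\Delta$, the quantity $\|P^{1/2}X\|_F^2$ is an average of squared row norms of $X$. Hence
\begin{equation}\label{eq:avgmax}
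\gamma_F(P^{1/2}W)\le\gamma_2(W)\qquad\text{for all }p\in\Delta.
\end{equation}

The link to privacy, which the proofs do not use, is as follows~\cite{LMHMR15,ENU20}. Given a real factorization $W=XY$ and the histogram $y$ of the dataset, the factorization mechanism outputs $X(Yy+Z)$, where $Z\sim\mathcal N(0,\mu^{-2}\|Y\|_{1\to2}^2I)$. It satisfies $\mu$-Gaussian differential privacy with respect to adding or removing a point~\cite{DRS22}. Its weighted root mean squared error is $\|P^{1/2}X\|_F\|Y\|_{1\to2}/\mu$, and its largest standard deviation is $\|X\|_{2\to\infty}\|Y\|_{1\to2}/\mu$.

\subsection{Fourier Analysis}

All expectations are over independent uniform variables. Let $\omega_m:=\exp(2\pi i/m)$. For $a\in\uni$, let $\chi_a(x):=\prod_j\omega_{m_j}^{a_jx_j}$ and $\supp(a):=\{j:a_j\ne0\}$. The functions $\chi_a$ form an orthonormal basis for the uniform measure on $\uni$. So for any $g:\uni\to\C^k$, the vectors $\widehat g(a):=\E_xg(x)\overline{\chi_a(x)}$ satisfy
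\[
g(x)=\sum_a\widehat g(a)\chi_a(x)
\qquad\text{and}\qquad
\sum_a\|\widehat g(a)\|^2=\E_x\|g(x)\|^2.
\]
These are Fourier inversion and Parseval's identity, applied to each coordinate of $g$.

\section{Upper Bounds for Marginal and Product Queries}\label{sec:upper}

\subsection{Tables in the Fourier Basis}

For $t\in\uni$ we write $q_{S,t}$ to mean $q_{S,t_S}$. For any workload and any weights $p$, define
\begin{equation}\label{eq:def}
\begin{gathered}
c_S(a):=\E_{t,x\in\uni}\bigl[q_{S,t}(x)\overline{\chi_a(t)}\chi_a(x)\bigr],\\
\tau_a(p):=\sqrt{\sum_Sp(S)|c_S(a)|^2},
\qquad
T(p):=\sum_{a\in\uni}\tau_a(p).
\end{gathered}
\end{equation}
Averaging over the coordinates of $t$ outside $S$ shows that $c_S(a)=0$ unless $\supp(a)\subseteq S$. In particular, $c_S(a)\chi_a(t)$ depends on $t$ only through $t_S$.

In the rest of this section the workload is invariant, so $q_{S,t}(x)=g_S(t-x)$ for some $g_S:\uni\to\R$. Since $t-x$ is uniform, $c_S=\widehat{g_S}$, and Fourier inversion reads
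\begin{equation}\label{eq:inversion}
q_{S,t}(x)=\sum_ac_S(a)\chi_a(t)\overline{\chi_a(x)}.
\end{equation}

A \emph{budget} is a list of numbers $e_a\ge0$, one for each $a\in\uni$. Its \emph{Fourier factorization} is
\begin{equation}\label{eq:LR}
L_{(S,t),a}:=\frac{c_S(a)\chi_a(t)}{\sqrt{e_a}},
\qquad
R_{a,x}:=\sqrt{e_a}\;\overline{\chi_a(x)},
\end{equation}
where $a$ ranges over the indices with $e_a>0$. (If there are none, take $L$ and $R$ to be zero.) The budget \emph{covers} $S$ if $e_a>0$ whenever $c_S(a)\ne0$. By~\eqref{eq:inversion}, $LR$ agrees with $W$ on every covered table. Since $|\chi_a|=1$, every column of $R$ and every row of $L$ in table $S$ have squared norms, respectively,
\begin{equation}\label{eq:norms}
\sum_ae_a
\qquad\text{and}\qquad
v_S:=\sum_{a:\,e_a>0}\frac{|c_S(a)|^2}{e_a}.
\end{equation}
We write $L_p,R_p$ for the Fourier factorization with budget $e_a=\tau_a(p)$.

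\subsection{Weighted Error and Maximum Variance}

\begin{lemma}\label{lem:weighted}
For all weights $p$, we have $P^{1/2}L_pR_p=P^{1/2}W$ and $\|P^{1/2}L_p\|_F^2=\|R_p\|_{1\to2}^2=T(p)$.
\end{lemma}

\begin{proof}
The budget $\tau_a=\tau_a(p)$ covers every $S$ with $p(S)>0$, which gives the first claim. By~\eqref{eq:norms}, $\|R_p\|_{1\to2}^2=T(p)$ and
\[
\|P^{1/2}L_p\|_F^2=\sum_Sp(S)v_S=\sum_{a:\,\tau_a>0}\frac{\tau_a^2}{\tau_a}=T(p).\qedhere
\]
\end{proof}

The function $T$ is continuous, so it has a maximizer on $\Delta$.

\begin{lemma}\label{lem:max}
If $p^*$ maximizes $T$ on $\Delta$, then $L_{p^*}R_{p^*}=W$ and $\|L_{p^*}\|_{2\to\infty}^2\le T(p^*)$.
\end{lemma}

\begin{proof}
Fix $S\in\cS$ and write $\tau_a=\tau_a(p^*)$. Obtain $p'$ from $p^*$ by adding $\varepsilon>0$ to the weight of $S$. Since $p'/(1+\varepsilon)\in\Delta$ and $T(\lambda p)=\sqrt\lambda\,T(p)$, we have $T(p')\le\sqrt{1+\varepsilon}\,T(p^*)\le(1+\varepsilon/2)T(p^*)$. Therefore
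\[
T(p^*)\ge\frac{T(p')-T(p^*)}{\varepsilon/2}
=\sum_{a:\,c_S(a)\ne0}\frac{2|c_S(a)|^2}{\sqrt{\tau_a^2+\varepsilon|c_S(a)|^2}+\tau_a}.
\]
Let $\varepsilon\to0$. A term with $\tau_a=0$ would tend to infinity, so there is no such term, and $S$ is covered. The sum then tends to $v_S$, so $v_S\le T(p^*)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{A Lower Bound for Arbitrary Tables}

\begin{lemma}\label{lem:lower}
For every workload, invariant or not, and all weights $p$, we have $\gamma_F(P^{1/2}W)\ge T(p)$.
\end{lemma}

\begin{proof}
Let $P^{1/2}W=XY$ with $X$ and $Y$ real. For $t,x\in\uni$, let $r(x)$ be column $x$ of $Y$, and let $\ell_S(t)$ be $\sqrt{|\uni_S|}$ times row $(S,t_S)$ of $X$. Then $\sqrt{p(S)}\,q_{S,t}(x)=\ip{\ell_S(t),r(x)}$. Multiply by $\overline{\chi_a(t)}\chi_a(x)$ and average over $t$ and $x$ to get
\begin{equation}\label{eq:key}
\sqrt{p(S)}\,c_S(a)=\ip{\widehat{\ell_S}(a),\widehat r(a)}.
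\end{equation}
Apply Cauchy--Schwarz first to these inner products, and then to the sum over $a$:
\[
T(p)\le\sum_a\Bigl(\sum_S\|\widehat{\ell_S}(a)\|^2\Bigr)^{1/2}\|\widehat r(a)\|
\le\Bigl(\sum_S\sum_a\|\widehat{\ell_S}(a)\|^2\Bigr)^{1/2}\Bigl(\sum_a\|\widehat r(a)\|^2\Bigr)^{1/2}.
\]
By Parseval, the two bracketed sums on the right are $\sum_S\E_t\|\ell_S(t)\|^2=\|X\|_F^2$ and $\E_x\|r(x)\|^2\le\|Y\|_{1\to2}^2$.
\end{proof}

\subsection{Optimality for Marginal and Product Queries}

The three lemmas together give the main theorem.

\begin{theorem}\label{thm:main}
Let $W$ be the matrix of an invariant workload. For all weights $p:\cS\to\R_{\ge0}$, we have $P^{1/2}L_pR_p=P^{1/2}W$ and
\[
\gamma_F(P^{1/2}W)=\|P^{1/2}L_p\|_F\|R_p\|_{1\to2}=T(p).
\]
For every maximizer $p^*$ of $T$ on $\Delta$, we have $L_{p^*}R_{p^*}=W$ and
\[
\gamma_2(W)=\|L_{p^*}\|_{2\to\infty}\|R_{p^*}\|_{1\to2}=T(p^*).
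\]
For product queries, with $\widehat{\phi_j}(b):=\E_{z\in\uni_j}\phi_j(z)\omega_{m_j}^{-bz}$,
\begin{equation}\label{eq:product}
T(p)=\sum_{\substack{a\in\uni\\\supp(a)\in\cS_\downarrow}}\sqrt{\sum_{S\supseteq\supp(a)}p(S)\prod_{j\in S}|\widehat{\phi_j}(a_j)|^2}.
\end{equation}
For marginal queries, $T(p)$ is the right side of~\eqref{eq:marginals}.
\end{theorem}

\begin{proof}
The first statement follows from Lemmas~\ref{lem:weighted} and~\ref{lem:lower}. For the second, take $p=p^*$. The three lemmas and~\eqref{eq:avgmax} give
\[
T(p^*)\le\gamma_F(P^{1/2}W)\le\gamma_2(W)\le\|L_{p^*}\|_{2\to\infty}\|R_{p^*}\|_{1\to2}\le T(p^*).
\]
For product queries, the expectation in~\eqref{eq:def} splits over the attributes. Thus $c_S(a)=\prod_{j\in S}\widehat{\phi_j}(a_j)$ when $\supp(a)\subseteq S$, which gives~\eqref{eq:product}. For marginals, $\phi_j(z)=\one\{z=0\}$, so $\widehat{\phi_j}\equiv1/m_j$. Exactly $\prod_{j\in B}(m_j-1)$ indices $a$ have support $B$, which gives~\eqref{eq:marginals}.
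\end{proof}

\begin{remark}
The matrices in~\cite{LNT26} are $\sqrt{T(p)}\,L_p$ and $R_p/\sqrt{T(p)}$, which define the same mechanism. Their $\widehat{\phi_j}$ is $m_j$ times ours, which accounts for the denominator $|\uni_S|^2$ in their version of~\eqref{eq:product}. As in their paper, a table of weight zero is reconstructed in the weighted problem only if the budget covers it. For maximum variance, every table is reconstructed.
\end{remark}

\section{Extensions}\label{sec:ext}

\subsection{Extended Marginals}

Split $[d]$ into categorical attributes $C$ and numerical attributes $N$. The \emph{extended marginals} are $q_{S,t}(x)=\prod_{j\in S}k_j(t_j,x_j)$, where $k_j(u,z)=\one\{z=u\}$ for $j\in C$ and $k_j(u,z)=\one\{z\le u\}$ for $j\in N$.

We first compute $T(p)$ for a workload of this form with arbitrary functions $k_j$. Put
\[
h_j(b):=\E_{u,z\in\uni_j}k_j(u,z)\omega_{m_j}^{-b(u-z)},
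\qquad
\alpha_j:=|h_j(0)|,
\qquad
\beta_j:=\sum_{b\in\uni_j\setminus\{0\}}|h_j(b)|.
\]
Then $c_S(a)=\prod_{j\in S}h_j(a_j)$ when $\supp(a)\subseteq S$. If $a$ has support $B$, the factor $\prod_{j\in B}|h_j(a_j)|$ comes out of the square root in $\tau_a(p)$. Summing over $a$ gives
\begin{equation}\label{eq:alphabeta}
T(p)=\sum_{B\in\cS_\downarrow}\Bigl(\prod_{j\in B}\beta_j\Bigr)\sqrt{\sum_{S\supseteq B}p(S)\prod_{j\in S\setminus B}\alpha_j^2}.
\end{equation}

Following~\cite{LNT26}, let
\[
\zeta(m):=\frac1m\sum_{b=1}^{m-1}\frac1{\sin(\pi b/m)},
\qquad
\eta(m):=\frac1m\sum_{b=1}^{m}\frac1{\sin(\pi(2b-1)/(2m))}.
\]
Define $T^-(p)$ and $T^+(p)$ by the right side of~\eqref{eq:alphabeta}, with $(\alpha_j,\beta_j)=(1/m_j,\,1-1/m_j)$ for $j\in C$, and with the following values for $j\in N$:
\[
(\alpha_j,\beta_j)=\Bigl(\frac{m_j+1}{2m_j},\frac{\zeta(m_j)}2\Bigr)\ \text{ in }T^-,
\qquad
(\alpha_j,\beta_j)=\Bigl(\frac12,\frac{\eta(m_j)}2\Bigr)\ \text{ in }T^+.
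\]
After moving the factors $1/m_j$ and $1/2$ under the square root, $T^-$ and $T^+$ become the bounds in Theorems~5.15 and~4.8 of~\cite{LNT26}, respectively.

\begin{theorem}\label{thm:extended}
For extended marginals and all weights $p$,
\[
T^-(p)\le\gamma_F(P^{1/2}W)\le T^+(p),
\qquad
\max_\Delta T^-\le\gamma_2(W)\le\max_\Delta T^+.
\]
The upper bounds are within a factor $1+o(1)$ of the lower bounds as $\min_{j\in N}m_j\to\infty$ with $\max_S|S|$ fixed.
\end{theorem}

\begin{proof}
\emph{Lower bounds.} By Lemma~\ref{lem:lower} and~\eqref{eq:avgmax}, it suffices to check that $T=T^-$. For $j\in C$ we have $h_j\equiv1/m_j$. For $j\in N$, write $m=m_j$ and $w=\omega_m^{-b}$. Then $h_j(b)=m^{-2}\sum_{s=0}^{m-1}(m-s)w^s$, so $h_j(0)=(m+1)/(2m)$. For $b\ne0$,
\[
(1-w)\sum_{s=0}^{m-1}(m-s)w^s=m-\sum_{s=1}^mw^s=m.
\]
Hence $|h_j(b)|=1/(2m\sin(\pi b/m))$ and $\beta_j=\zeta(m)/2$.

\emph{Upper bounds.} We use the circulant embedding of~\cite{CMRT23,HU25,LNT26}. For $j\in C$, let $\phi_j(z)=\one\{z=0\}$. For $j\in N$ and $m=m_j$, enlarge the domain to the integers modulo $2m$, and let $\phi_j$ be the indicator of $\{0,\dots,m-1\}$. Then $\phi_j(u-z)=\one\{z\le u\}$ for $0\le u,z<m$, so $W$ is a submatrix of the resulting product workload. For $j\in N$, a geometric sum shows that $|\widehat{\phi_j}(b)|$ is $1/2$ at $b=0$, is $0$ at other even $b$, and is $1/(2m\sin(\pi b/(2m)))$ at odd $b$. By~\eqref{eq:alphabeta}, the product workload has $T=T^+$. Restrict its factorizations from Lemmas~\ref{lem:weighted} and~\ref{lem:max} to the rows and columns of $W$. All rows of a table have the same norm, so neither error measure increases.

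\emph{Ratio.} The function $\frac1{\sin\pi u}-\frac1{\pi u}-\frac1{\pi(1-u)}$ is bounded on $(0,1)$, so $\zeta(m)=\frac2\pi\ln m+O(1)$. Since $\eta(m)=2\zeta(2m)-\zeta(m)$, it follows that $\eta(m)/\zeta(m)\to1$. Let $\rho\ge1$ bound these ratios over the numerical attributes. Comparing terms in~\eqref{eq:alphabeta} gives $T^+\le\rho^{\max_S|S|}\,T^-$.
\end{proof}

The upper bounds also hold when suffix predicates are included, as in~\cite{LNT26}. These are the rows that we discarded: $\phi_j(m-1+s-z)=\one\{z\ge s\}$ for $1\le s\le m$ and $0\le z<m$.

\subsection{Other Error Measures}

Stopping after the first use of Cauchy--Schwarz in Lemma~\ref{lem:lower} gives a statement with no weights in it.

\begin{theorem}\label{thm:dominate}
Let $W=XY$ be a real factorization of an invariant workload. There is a Fourier factorization $LR=W$ with $\|R\|_{1\to2}\le\|Y\|_{1\to2}$ such that, for every $S\in\cS$, $v_S$ is at most the mean squared norm of the rows of $X$ in table $S$.
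\end{theorem}

\begin{proof}
Let $\ell_S(t)$ be row $(S,t_S)$ of $X$, and let $r(x)$ be column $x$ of $Y$. Take the budget $e_a:=\|\widehat r(a)\|^2$. As in~\eqref{eq:key}, $c_S(a)=\ip{\widehat{\ell_S}(a),\widehat r(a)}$, so $|c_S(a)|^2\le e_a\|\widehat{\ell_S}(a)\|^2$. Hence every table is covered. By~\eqref{eq:norms} and Parseval, $v_S\le\E_t\|\ell_S(t)\|^2$ and $\|R\|_{1\to2}^2=\E_x\|r(x)\|^2\le\|Y\|_{1\to2}^2$.
\end{proof}

Consider any loss function of the query variances that is convex, nondecreasing, and unchanged by permutations within a table. By Jensen's inequality, replacing each variance by the mean over its table does not increase the loss. Theorem~\ref{thm:dominate} therefore shows that, on an invariant workload, it is enough to minimize such a loss over Fourier factorizations. For marginals, Xiao et al.~\cite{XHZK23} proved a statement of this kind for their residual basis.

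\end{document}
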